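\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\brho}{\overline{\rho}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{Random pinning model with finite range correlations: a short proof of disorder relevance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poisat's theorems on the shift of the critical point for the pinning model in a Gaussian environment with finite range correlations. The idea is to average the fractional moment criterion of Derrida, Giacomin, Lacoin and Toninelli over the position of the cut. After this step, the only thing one needs to know about the annealed model is a bound on the sum of its partition functions, and this bound is a geometric series. No transfer matrix, renewal estimate or coarse graining is used. All return exponents $\alpha>1/2$ are handled by one computation, which also gives a quantitative shift for $\alpha\leq1$. We include the case where the covariances sum to zero. There the critical points still differ, but the lower bound of order $\beta^2$ originally stated for $\alpha>1$ is false.
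\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider a renewal process $\tau=(\tau_n)_{n\geq0}$ with law $P$ and $\tau_0=0$, whose stretches $T_i=\tau_i-\tau_{i-1}$ have distribution
\begin{equation}\label{defK}
K(n)=L(n)n^{-(1+\alpha)},\qquad \sum_{n\geq1}K(n)=1,
\end{equation}
where $\alpha>0$ and $L$ is positive and slowly varying. Write $\delta_n=\mathbf{1}_{\{n\in\tau\}}$. The disorder $\omega=(\omega_n)_{n\in\mathbb{Z}}$ is a centered stationary Gaussian sequence with law $\mathbb{P}$, independent of $\tau$. Its covariances $\rho_n=\cov(\omega_0,\omega_n)$ satisfy $\rho_0=1$ and $\rho_n=0$ for $|n|>q$, where $q$ is a fixed integer. For $\beta\geq0$, $h\in\mathbb{R}$ and $n\geq0$, the partition function is
\[
Z_n=Z_n(\beta,h)=E\Big(\exp\Big(\sum_{k=0}^n(\beta\omega_k+h)\delta_k\Big)\delta_n\Big).
\]
The quenched and annealed free energies
\[
F(\beta,h)=\lim_{n\to\infty}\frac1n\EE\log Z_n,\qquad F^a(\beta,h)=\lim_{n\to\infty}\frac1n\log\EE Z_n
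\]
exist, and are nonnegative and nondecreasing in $h$ (see \cite{Poisat_frc}). The term $k=0$ is often left out of the Hamiltonian. This has no effect on either limit, since it multiplies $Z_n$ by $e^{\beta\omega_0+h}$ and $\EE Z_n$ by a factor bounded away from $0$ and $\infty$. The critical points
\[
h_c(\beta)=\sup\{h:F(\beta,h)=0\},\qquad h_c^a(\beta)=\sup\{h:F^a(\beta,h)=0\}
\]
are finite, and $h_c(\beta)\geq h_c^a(\beta)$ by Jensen's inequality. One speaks of relevant disorder when they differ.

For i.i.d.\ disorder, the critical points coincide when $\alpha<1/2$ and $\beta$ is small \cite{Alexander,Toninelli_replica}. Toninelli \cite{Toninelli_frac} showed with fractional moments that they differ for large $\beta$. That they differ for all $\beta>0$ when $\alpha>1/2$ is due to Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT} and to Alexander and Zygouras \cite{AZ}. For the marginal case $\alpha=1/2$ see \cite{GLT,BL}.

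Poisat carried this picture over to finite range correlations, in \cite{Poisat_frc} for the irrelevant regime and in \cite{Poisat_rel} for the relevant one. He describes the critical annealed model as a Markov renewal process, built from the Perron--Frobenius eigenvector of a transfer matrix. The proofs in \cite{Poisat_rel} then call for an entropy computation when $\beta$ is large, and for a law of large numbers uniform in $\beta$ when $\alpha>1$. When $1/2<\alpha<1$ they use the annealed critical exponent and a local renewal estimate. Later, Berger and Poisat \cite{BP} found the exact small $\beta$ asymptotics of the shift by coarse graining, assuming that $E\tau_1<\infty$ and that the covariance operator is invertible.

In this paper we prove the results of \cite{Poisat_rel} without any of these tools. The criterion of \cite{DGLT} asks for one integer $k$ at which a certain sum $\varrho_k$ is at most $1$. Estimating $\varrho_k$ for a given $k$ requires control of individual annealed partition functions, and this is where renewal theory enters \cite{DGLT} and \cite{Poisat_rel}. We estimate the average of $\varrho_1,\ldots,\varrho_N$ instead. The average involves only the \emph{sum} of the annealed partition functions. In that sum the endpoint is free, so trajectories can be sorted by their number of contacts, and one is left with a geometric series. We have not met this averaging in the literature. It shortens the proof for i.i.d.\ disorder as well.

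The other ingredients are borrowed. The expansion used for large $\beta$ comes from \cite{Toninelli_frac}, and the recursion in Lemma \ref{lem_crit} and the shift of the mean in Lemma \ref{lem_com} come from \cite{DGLT}. Changing the covariance of the disorder rather than its mean, as we do in a degenerate case, goes back to \cite{GLT}. Gaussian interpolation and the decoupling of fractional moments were applied to this model in \cite{BP}. Approximate supermultiplicativity is a standard tool for the annealed model \cite{Poisat_frc,Berger}, and sorting trajectories by their number of contacts is also the starting point of \cite{CdH}.

\section{Results}

Let
\[
\brho=\sum_{n\in\mathbb{Z}}\rho_n=\lim_{n\to\infty}\frac1n\var(\omega_1+\ldots+\omega_n)\geq0,
\qquad
\sigma=\sigma(\beta)=\begin{cases}\beta&\text{if }\brho>0,\\ \beta^2&\text{if }\brho=0.\end{cases}
\]
The second case occurs, for instance, when $\omega_n=(\xi_n-\xi_{n-1})/\sqrt2$ with i.i.d.\ standard Gaussian variables $\xi_n$.

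\begin{theo}\label{th1}
Let $\alpha>0$. Then $h_c(\beta)>h_c^a(\beta)$ for all sufficiently large $\beta$.
\end{theo}

\begin{theo}\label{th2}
Let $\alpha\in(\frac12,1]$. Then $h_c(\beta)>h_c^a(\beta)$ for every $\beta>0$. Moreover, for each $\epsilon>0$ there is $a>0$ such that
\[
h_c(\beta)-h_c^a(\beta)\geq a\,\sigma(\beta)^{\frac{2\alpha}{2\alpha-1}+\epsilon}\qquad(0<\beta\leq1).
\]
\end{theo}

\begin{theo}\label{th3}
Let $\alpha>1$. Then $h_c(\beta)>h_c^a(\beta)$ for every $\beta>0$. Moreover, there is $a>0$ such that
\[
h_c(\beta)-h_c^a(\beta)\geq a\,\sigma(\beta)^2\qquad(0<\beta\leq1).
\]
\end{theo}

These correspond to Theorems 2.1, 2.2 and 2.3 of \cite{Poisat_rel}. The value $\alpha=1$ was not treated there, and the lower bound in Theorem \ref{th2} was left open.

On one point the statement of \cite{Poisat_rel} has to be corrected. For $\alpha>1$ it asserts the bound $a\beta^2$ with no condition on $\brho$. Its proofs for $\alpha>1/2$ rest on a change of measure whose gain is proportional to $\brho$, so they tacitly assume $\brho>0$. By the theorems above, the strict inequalities hold without this assumption. The bound $a\beta^2$ does not:

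\begin{pr}\label{pr_deg}
If $\alpha>1$ and $\brho=0$, then $h_c(\beta)-h_c^a(\beta)=o(\beta^2)$ as $\beta\searrow0$.
\end{pr}

Theorem \ref{th3} thus gives the bound $a\beta^2$ in every case where it is true. The proofs of the three theorems are self-contained. Proposition \ref{pr_deg}, which they do not use, is deduced from \cite{BP} at the end of the paper.

\section{Notations and an annealed bound}

For $\gamma\in(0,1)$ we write $A_n=\EE(Z_n^\gamma)$. Jensen's inequality gives $\gamma\,\EE\log Z_n\leq\log A_n$, so that
\begin{equation}\label{jensen}
\sup_nA_n<\infty\quad\Longrightarrow\quad F(\beta,h)=0.
\end{equation}
We will bound $A_n$ by means of the inequality
\begin{equation}\label{frac}
\Big(\sum_i x_i\Big)^\gamma\leq\sum_i x_i^\gamma\qquad(x_i\geq0).
\end{equation}
Set $p=P(T_1>q)>0$ and $R=\sum_{n\geq1}n|\rho_n|$. The constant $R$ bounds the correlations across a cut: for every $l$,
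\begin{equation}\label{cut}
\sum_{i\leq l<j}|\rho_{j-i}|=R.
\end{equation}
For a fixed trajectory $\tau$, let
\[
V_m=\var(\omega_{\tau_0}+\ldots+\omega_{\tau_{m-1}})=\sum_{0\leq i,j<m}\rho_{\tau_j-\tau_i},
\]
and put $W_m(\beta)=E(e^{\beta^2V_m/2})$. Sorting trajectories by their number $m$ of contacts, we have for $x\geq0$
\begin{equation}\label{green}
\sum_{n\geq0}e^{-xn}\,\EE Z_n(\beta,h)=\sum_{m\geq1}E\big(e^{hm+\beta^2V_m/2-x\tau_{m-1}}\big).
\end{equation}
The next lemma contains all that we need about the annealed model.

\begin{lem}\label{lem_ann}
For all $\beta\geq0$ and $m\geq1$,
\begin{equation}\label{Wm}
W_m(\beta)\leq e^{\beta^2R-mh_c^a(\beta)}.
\end{equation}
Consequently,
\begin{equation}\label{hca}
h_c^a(\beta)\leq-p^2\beta^2/2,
\end{equation}
and for all $s\in(0,1]$ and $u>0$,
\begin{equation}\label{sumZ}
\sum_{n\geq0}\EE Z_n\big(s\beta,\,s^2h_c^a(\beta)-u\big)\leq\frac{e^{\beta^2R}}{u}.
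\end{equation}
\end{lem}

\begin{proof}
Let $h<h_c^a(\beta)$ and $x>0$. Since $F^a(\beta,h)=0$, the series (\ref{green}) converges. Split the first $jm$ contacts into $j$ consecutive groups of $m$. By (\ref{cut}), $V_{jm}$ is at least the sum of the variances of the groups, minus $2Rj$. As $\tau_{jm-1}\leq\tau_{jm}$ and the stretches are i.i.d., the term of index $jm$ on the right of (\ref{green}) is at least $w^j$, where
\[
w=E\big(e^{hm+\beta^2V_m/2-\beta^2R-x\tau_m}\big).
\]
Hence $w<1$. Letting $x\searrow0$ and then $h\nearrow h_c^a(\beta)$ gives (\ref{Wm}).

If $1\leq i<m$ and both $T_i$ and $T_{i+1}$ exceed $q$, then $\omega_{\tau_i}$ is uncorrelated with the charges at all other contacts. So $V_m$ is at least the number of such indices $i$, and $E(V_m)\geq(m-1)p^2$. By Jensen's inequality $W_m(\beta)\geq e^{(m-1)p^2\beta^2/2}$, and (\ref{hca}) follows from (\ref{Wm}) as $m\to\infty$.

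Finally, $W_m(s\beta)\leq W_m(\beta)^{s^2}$, again by Jensen's inequality. By (\ref{green}) with $x=0$ and by (\ref{Wm}), the sum in (\ref{sumZ}) is at most $e^{\beta^2R}\sum_{m\geq1}e^{-um}\leq e^{\beta^2R}/u$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Fix $\gamma\in(\frac1{1+\alpha},1)$, so that $M=\sum_nK(n)^\gamma$ lies in $[1,\infty)$, and let $p_0=\min\{K(1),\ldots,K(q),p\}$. The variance $V_m$ depends only on the truncated stretches $\min(T_i,q+1)$, $1\leq i<m$. Each of its values therefore has probability at least $p_0^m$. By (\ref{Wm}), for \emph{every} trajectory,
\[
e^{\beta^2V_m/2}\leq p_0^{-m}W_m(\beta)\leq p_0^{-m}e^{\beta^2R-mh_c^a(\beta)}.
\]
Expand $Z_n$ as a sum over trajectories, apply (\ref{frac}), and use the last bound raised to the power $\gamma^2$:
\begin{align*}
\sum_{n\geq0}A_n&\leq\sum_{m\geq1}\ \sum_{t_1,\ldots,t_{m-1}\geq1}e^{\gamma hm+\gamma^2\beta^2V_m/2}\prod_{i=1}^{m-1}K(t_i)^\gamma\\
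&\leq e^{\beta^2R}\sum_{m\geq1}\Big(\frac{M}{p_0}\,e^{\gamma h-\gamma^2h_c^a(\beta)}\Big)^m.
\end{align*}
This is finite when $h<\gamma h_c^a(\beta)-\gamma^{-1}\log(M/p_0)$. By (\ref{jensen}) and (\ref{hca}),
\[
h_c(\beta)-h_c^a(\beta)\geq(1-\gamma)\frac{p^2\beta^2}{2}-\frac1\gamma\log\frac{M}{p_0},
\]
which is positive for large $\beta$.\qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sec_main}

We first show that $F$ vanishes when the average of $A_0,\ldots,A_{N-1}$ is small enough. We then bound this average by a change of measure, and finally choose $N$.

\subsection{Fractional moments}

Let $\theta$ denote the shift on the disorder.

\begin{lem}\label{lem_dec}
For $0\leq l<r$ and $n\geq0$,
\[
\EE\big(Z_l^\gamma\,(Z_n\circ\theta^r)^\gamma\big)\leq e^{\beta^2R}A_lA_n.
\]
\end{lem}

\begin{proof}
The functions $f_1=Z_l^\gamma$ and $f_2=(Z_n\circ\theta^r)^\gamma$ depend on the disjoint groups of variables $(\omega_0,\ldots,\omega_l)$ and $(\omega_r,\ldots,\omega_{r+n})$. They satisfy $0\leq\partial_if_1\leq\beta f_1$ and $0\leq\partial_jf_2\leq\beta f_2$. For $t\in[0,1]$, multiply the covariances between the two groups by $t$. The result is a convex combination of two covariance matrices. Let $\EE_t$ be the corresponding Gaussian expectation and $\varphi(t)=\EE_t(f_1f_2)$. Gaussian integration by parts and (\ref{cut}) give
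\[
\varphi'(t)=\sum_{i\leq l,\ j\geq r}\rho_{j-i}\,\EE_t(\partial_if_1\,\partial_jf_2)\leq\beta^2R\,\varphi(t).
\]
Hence $\varphi(1)\leq e^{\beta^2R}\varphi(0)=e^{\beta^2R}A_lA_n$.
\end{proof}

\begin{lem}\label{lem_crit}
Let $D_N=\sum_{t\geq1}\min(t,N)K(t)^\gamma$. If, for some $N\geq1$,
\begin{equation}\label{crit}
e^{\beta^2R}\,D_N\cdot\frac1N\sum_{l=0}^{N-1}A_l\leq1,
\end{equation}
then $F(\beta,h)=0$.
\end{lem}

\begin{proof}
For $k\geq1$, define
\[
\varrho_k=e^{\beta^2R}\sum_{l=0}^{k-1}\sum_{t\geq k-l}A_lK(t)^\gamma.
\]
A pair $(l,t)$ contributes to $\varrho_k$ only when $l<k\leq l+t$. It therefore contributes to at most $\min(t,N)$ of the sums $\varrho_1,\ldots,\varrho_N$, and to none of them if $l\geq N$. So the average of these $N$ sums is at most the left side of (\ref{crit}), and we may fix $k$ with $\varrho_k\leq1$.

Let $n\geq k$. Decomposing according to the last contact $l<k$ and the first contact $r\geq k$,
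\[
Z_n=\sum_{l=0}^{k-1}\sum_{r=k}^nZ_l\,K(r-l)\,Z_{n-r}\circ\theta^r.
\]
By (\ref{frac}) and Lemma \ref{lem_dec}, $A_n\leq\varrho_k\max_{j\leq n-k}A_j$. By induction $A_n\leq\max_{j<k}A_j$ for all $n$, and (\ref{jensen}) applies.
\end{proof}

\subsection{Change of measure}

From now on we fix $\gamma\in(\frac12,1)$ and an arbitrary $B>0$, and consider $\beta\in(0,B]$. Constants may depend on $K$, $\rho$, $\gamma$ and $B$, but not on $\beta$ or $N$. The value of $C$ may change from line to line.

\begin{lem}\label{lem_com}
There are $c,C>0$ such that, for $N\geq2$ and $h=h_c^a(\beta)+c\sigma/\sqrt N$,
\[
\frac1N\sum_{l=0}^{N-1}A_l\leq C\big(\sigma\sqrt N\big)^{-\gamma}.
\]
\end{lem}

\begin{proof}
Put $\kappa=\gamma/(1-\gamma)\geq1$ and $\lambda=1/(\kappa\sqrt N)$. For any positive random variable $g$, H\"older's inequality and the concavity of $x\mapsto x^\gamma$ give
\[
\frac1N\sum_{l<N}A_l\leq\big(\EE g^{-\kappa}\big)^{1-\gamma}\Big(\frac1N\sum_{l<N}\EE(gZ_l)\Big)^\gamma.
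\]
It is thus enough to find $g$ such that
\begin{equation}\label{goal}
\EE g^{-\kappa}\leq C\qquad\text{and}\qquad\sum_{l<N}\EE(gZ_l)\leq C\sqrt N/\sigma.
\end{equation}

\emph{If $\brho>0$, we lower the mean.} Take
\[
S=\sum_{i=-q}^{N+q}\omega_i,\qquad g=e^{-\lambda S-\lambda^2\var(S)/2},\qquad c=\frac{\brho}{2\kappa}.
\]
Then $\EE g^{-\kappa}=e^{\kappa(\kappa+1)\lambda^2\var(S)/2}\leq e^{\var(S)/N}\leq C$. Under the law $g\,d\mathbb{P}$ the covariances are unchanged, and $\omega_n$ has mean $-\lambda\cov(\omega_n,S)=-\lambda\brho$ for $0\leq n\leq N$. Hence, for $l<N$,
\[
\EE(gZ_l)=\EE Z_l(\beta,h-\lambda\beta\brho)=\EE Z_l\big(\beta,h_c^a(\beta)-c\beta/\sqrt N\big),
\]
and (\ref{sumZ}) with $s=1$ gives (\ref{goal}).

\emph{If $\brho=0$, we lower the variance.} Realize $(\omega_0,\ldots,\omega_{N-1})$ as a linear image of a standard Gaussian vector $\xi$ in $\mathbb{R}^N$, and take
\[
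g=(1+\lambda)^{N/2}e^{-\lambda|\xi|^2/2},\qquad c=\frac{p^2}{8\kappa}.
\]
Since $(1+\lambda)^\kappa\geq1+\kappa\lambda$ and $\kappa^2\lambda^2=1/N$,
\[
\EE g^{-\kappa}=\big((1+\lambda)^\kappa(1-\kappa\lambda)\big)^{-N/2}\leq(1-1/N)^{-N/2}\leq2.
\]
Under $g\,d\mathbb{P}$ the vector $\xi$ is multiplied, in law, by $s=(1+\lambda)^{-1/2}$. Hence $\EE(gZ_l)=\EE Z_l(s\beta,h)$ for $l<N$. By (\ref{hca}) and $\lambda\leq1$,
\[
u:=s^2h_c^a(\beta)-h=\frac{\lambda}{1+\lambda}|h_c^a(\beta)|-\frac{c\beta^2}{\sqrt N}\geq\frac{\lambda p^2\beta^2}{4}-\frac{c\beta^2}{\sqrt N}=\frac{c\beta^2}{\sqrt N},
\]
and (\ref{sumZ}) again gives (\ref{goal}).
\end{proof}

\subsection{Conclusion}

Suppose that $\gamma\in(\frac12,1)$ and $\eta\geq0$ satisfy
\begin{equation}\label{param}
(1+\alpha)\gamma>2-\eta\qquad\text{and}\qquad\nu:=\frac12-\frac\eta\gamma>0.
\end{equation}
We now let the constants depend on $\eta$ too. By (\ref{defK}) and the first condition,
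\[
D_N\leq N^\eta\sum_{t\geq1}t^{1-\eta}K(t)^\gamma\leq CN^\eta.
\]
By Lemma \ref{lem_com}, at $h=h_c^a(\beta)+c\sigma/\sqrt N$ the left side of (\ref{crit}) is then at most $C(\sigma N^\nu)^{-\gamma}$. Choose $N=\lceil C_1\sigma^{-1/\nu}\rceil$. Since $\sigma$ is bounded on $(0,B]$, for a large enough constant $C_1$ we have $2\leq N\leq2C_1\sigma^{-1/\nu}$ and (\ref{crit}) holds. Lemma \ref{lem_crit} gives $F(\beta,h)=0$. Therefore, for some $a>0$,
\begin{equation}\label{final}
h_c(\beta)-h_c^a(\beta)\geq\frac{c\sigma}{\sqrt N}\geq a\,\sigma^{1+\frac1{2\nu}}\qquad(0<\beta\leq B).
\end{equation}
As $B$ is arbitrary, the critical points differ for every $\beta>0$ as soon as (\ref{param}) can be met.

\begin{proof}[Proof of Theorem \ref{th3}]
For $\alpha>1$, take $\eta=0$ and $\gamma$ close to $1$. Then (\ref{param}) holds with $\nu=1/2$, and the exponent in (\ref{final}) is $2$.
\end{proof}

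\begin{proof}[Proof of Theorem \ref{th2}]
For $\alpha\in(\frac12,1]$ and any $\eta\in(1-\alpha,\frac12)$, condition (\ref{param}) holds when $\gamma$ is close to $1$. Taking $\eta$ close to $1-\alpha$ and then $\gamma$ close to $1$ makes $\nu$ arbitrarily close to $\alpha-\frac12$. The exponent in (\ref{final}) is then at most $\frac{2\alpha}{2\alpha-1}+\epsilon$, and $\sigma\leq1$ for $\beta\leq1$.
\end{proof}

\begin{rmk}
For i.i.d.\ Gaussian disorder, $R=0$ and $W_m(\beta)=e^{\beta^2m/2}$, so Lemmas \ref{lem_ann} and \ref{lem_dec} are trivial. Lemma \ref{lem_crit}, the first case of Lemma \ref{lem_com} and the choice of $N$ then make up the whole proof of the bounds of \cite{DGLT} for $\alpha>1/2$.
\end{rmk}

\begin{rmk}
When $\brho>0$, Theorems \ref{th2} and \ref{th3} remain true for correlations of infinite range with $R<\infty$. Indeed, (\ref{hca}) is not needed in this case, and the only other use of the finite range is in the choice of $S$. Define $S$ with any $q$ such that $\sum_{|n|>q}|\rho_n|\leq\brho/2$. Then $\var(S)\leq CN$ and $\cov(\omega_n,S)\geq\brho/2$ for $0\leq n\leq N$. Since $Z_l$ is nondecreasing in each $\omega_n$, the proof goes through with $c$ halved.
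\end{rmk}

\section{Proof of Proposition \ref{pr_deg}}

We use the following result of Berger and Poisat \cite[Theorem 9 of the arXiv version]{BP}. Assume that $\mu=E\tau_1<\infty$, that the covariances are summable, and that the covariance operator is invertible, which means that the spectral density $\sum_n\rho_n\cos(nx)$ has a positive minimum. Then
\begin{equation}\label{BPlimit}
\lim_{\beta\searrow0}\frac{h_c(\beta)-h_c^a(\beta)}{\beta^2}=\frac{\brho}{2\mu}\,\frac{\alpha}{1+\alpha}.
\end{equation}
Invertibility fails when $\brho=0$. We restore it by adding small independent charges, a device also used in \cite{GLZ}.

Fix $\epsilon>0$, let $(\xi_n)$ be i.i.d.\ standard Gaussian variables independent of $\omega$, and set
\[
\tilde\omega=\frac{\omega+\sqrt\epsilon\,\xi}{\sqrt{1+\epsilon}},\qquad\tilde\beta=\beta\sqrt{1+\epsilon}.
\]
Tildes will refer to the model with disorder $\tilde\omega$. Its spectral density is at least $\epsilon/(1+\epsilon)$, and its covariances sum to $\epsilon/(1+\epsilon)$. The average of $\tilde Z_n(\tilde\beta,h)$ over $\xi$ equals $Z_n(\beta,h+\epsilon\beta^2/2)$. Hence
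\[
\tilde F^a(\tilde\beta,h)=F^a(\beta,h+\epsilon\beta^2/2),\qquad\tilde F(\tilde\beta,h)\leq F(\beta,h+\epsilon\beta^2/2),
\]
the latter by Jensen's inequality. It follows that
\[
0\leq h_c(\beta)-h_c^a(\beta)\leq\tilde h_c(\tilde\beta)-\tilde h_c^a(\tilde\beta).
\]
Applying (\ref{BPlimit}) to $\tilde\omega$, we obtain
\[
\limsup_{\beta\searrow0}\frac{h_c(\beta)-h_c^a(\beta)}{\beta^2}\leq\frac{\epsilon}{2\mu}\,\frac{\alpha}{1+\alpha},
\]
and $\epsilon$ is arbitrary.\qed

\end{document}
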